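\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\numberwithin{equation}{section}

\begin{document}
\title{Intersections of modular geodesics from a variance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_d$ be the union of the closed geodesics of discriminant $d$ on the modular surface. Jung and Sardari showed that the crossings of $C_d$ with a geodesic segment, and the crossing angles of $C_{d_1}$ with $C_{d_2}$, equidistribute with a power saving. We give a short proof of both theorems, with better exponents and for arbitrary ranges of angles.

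We smooth the geodesics instead of the intersection kernel. Both counts then follow by the Cauchy--Schwarz inequality from one variance, which Parseval's identity computes. No pre-trace formula and no estimate near the cusp is needed.
\end{abstract}
\maketitle

\section{Introduction}
Long closed geodesics on a hyperbolic surface of finite area are, on average, equidistributed in the unit tangent bundle. One therefore expects large families of them to cross as random lines do:
\begin{enumerate}
\item the number of crossings should be proportional to the product of the lengths, and
\item the crossing points should be uniformly spread, with angles of density $\frac12\sin\theta$.
\end{enumerate}
For geodesics ordered by length, results in this direction were obtained by Pollicott and Sharp \cite{PS} and Lalley \cite{Lalley} on compact surfaces, and by Torkaman \cite{Tor} and Torkaman and Zhang \cite{TZ} in the presence of cusps. For geodesics on the modular surface grouped by discriminant, equidistribution was conjectured by Rickards \cite{Ri} and proved with a power saving by Jung and Sardari \cite{JS}. The purpose of this article is to give a simpler proof of their two main theorems.

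To state the results, let $\Gamma=PSL_2(\ZZ)$ and $\XX=\Gamma\backslash\HH$. A \emph{discriminant} will be a positive non-square integer $d\equiv0,1\pmod 4$, fundamental or not. Every class of primitive integral binary quadratic forms of discriminant $d$ gives a closed orbit of the geodesic flow on the unit tangent bundle $S\XX$. The union $\mathscr{C}_d$ of these orbits runs twice over its image $C_d\subset\XX$, once in each direction, so the lengths satisfy $l(\mathscr{C}_d)=2l(C_d)$.

As in \cite{JS}, crossings are counted with multiplicity, and angles are measured counterclockwise from the first curve to the second, modulo $\pi$. Thus for a geodesic segment $\beta$, we let $I_{\theta_1,\theta_2}(\beta,C_d)$ be the number of geodesics of $\HH$ lying over $C_d$ that cross a fixed lift of $\beta$ transversally, at an angle between $\theta_1$ and $\theta_2$.

\begin{theorem}\label{one}
Fix $T>1$. For every discriminant $d$, every geodesic segment $\beta$ of length at most $1$ in the part $y<T$ of $\XX$, and all $0\le\theta_1<\theta_2\le\pi$, we have
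\[
\frac{I_{\theta_1,\theta_2}(\beta,C_d)}{l(C_d)}=\frac{3}{\pi^2}\,l(\beta)\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_{T,\epsilon}\left(d^{-\frac1{64}+\epsilon}\right).
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{JS} assumes that $l(\beta)$ and $\theta_2-\theta_1$ are $\gg d^{-25/7168}$, and has the error $O(d^{-25/3584+\epsilon})$ after division by $l(\beta)$. It is contained in Theorem \ref{one}, because $\frac1{64}-\frac{25}{7168}=\frac{87}{7168}>\frac{25}{3584}$.
\end{remark}

Cutting a closed geodesic into short segments, one recovers the equidistribution predicted by Rickards.

\begin{corollary}[\cite{JS}]
If $\beta$ is a segment of a closed geodesic $\alpha$, then as $d\to\infty$ the proportion of the crossings of $\alpha$ with $C_d$ that lie on $\beta$ and have angle between $\theta_1$ and $\theta_2$ tends to $\frac{l(\beta)}{2l(\alpha)}(\cos\theta_1-\cos\theta_2)$.
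\end{corollary}

Here is the idea of the proof. Let $\mu_d$ be arc length on $\mathscr{C}_d$, scaled to be a probability measure. Up to the factor $l(\mathscr{C}_d)$, the intersection number is exactly the mass that the lift of $\mu_d$ gives to a box in $PSL_2(\RR)$. Convolving $\mu_d$ with a bump function of radius $\delta$ gives a smooth probability density $u_{d,\delta}$ on $S\XX$ (see \S\ref{prelim}), and blurs the boundary of the box by $O(\delta)$. It remains to show that this density is close to $1$.

\begin{theorem}\label{variance}
For every discriminant $d$ and every $0<\delta\le1$, we have
\[
\|u_{d,\delta}-1\|_{L^2(S\XX)}\ll_\epsilon d^{-\frac1{16}+\epsilon}\,\delta^{-3-\epsilon}.
\]
\end{theorem}

We take the bump function to be invariant under conjugation by rotations. Convolution with it is then diagonal in the usual spectral basis, and Parseval's identity turns the square of this norm into a weighted sum of squares of periods. As in \cite{JS}, the periods are bounded by quoting Waldspurger-type formulas and subconvexity. We use the Burgess-type bound of Blomer and Harcos \cite{BH}. It is a little stronger than the bound used in \cite{JS}, which explains part of the gain in the exponents.

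\subsection{Varying both discriminants}
Let $I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})$ be the number of crossings of $C_{d_1}$ with $C_{d_2}$ at an angle between $\theta_1$ and $\theta_2$. With multiplicities, this is half the number of such crossings met in one full turn of $\mathscr{C}_{d_1}$.

\begin{theorem}\label{two}
For all discriminants $d_1,d_2$ and all $0\le\theta_1<\theta_2\le\pi$, we have
\[
\frac{I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})}{l(C_{d_1})\,l(C_{d_2})}=\frac{3}{\pi^2}\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_\epsilon\left((d_1d_2)^{-\frac1{112}+\epsilon}\right).
\]
\end{theorem}

This contains \cite[Theorem 1.8]{JS}, which has the exponent $\frac{25}{6144}<\frac1{112}$ and a lower bound on $\theta_2-\theta_1$. It is the harder of the two results of \cite{JS}, because the intersection kernel on $S\XX\times S\XX$ is unbounded in the cusp. Jung and Sardari deal with this by developing a pre-trace formula for all pairs of weights. In the setting of \cite{TZ}, it is dealt with by bounding the excursions into the cusp. We need neither. The operator defined by the kernel is an integral of right translations, so it is bounded on $L^2(S\XX)$ however large the kernel becomes. Theorem \ref{two} therefore follows from Theorem \ref{variance} in a few lines (Section \ref{last}).

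Several of our tools are borrowed. The box is a version of the intersection kernel of \cite{Lalley,JS}, and its coordinates are those of \cite{JS}. Thickening a set in order to compare a sharp count with a smooth one is standard in lattice point counting \cite{DRS,EM,GN}. Variances of closed geodesics on $\XX$ itself are computed through Parseval's identity in \cite{Hum,HR}. Convolution with conjugation-invariant functions is a classical device of Harish-Chandra. The recursion in Lemma \ref{ladder} appears in Luo, Rudnick and Sarnak \cite[\S3]{LRS}. Lemma \ref{hecke} is classical (compare \cite{Zag}), and a proof by counting lattices is also given by Baier \cite{Baier}. Theorem \ref{variance} is a quantitative form of Duke's theorem \cite{Duke}; our point is that this form makes the rest of the argument elementary. No result of \cite{JS} is used.

\section{The Intersection Box}
\subsection{Parametrization}
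Let $G=PSL_2(\RR)$. Its Lie algebra has the basis
\[
\bH=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\bV=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\bW=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
with $[\bH,\bV]=\bW$, $[\bW,\bH]=-\bV$ and $[\bW,\bV]=\bH$. We view these as left-invariant vector fields and declare them orthonormal. Put $a_t=\exp(t\bH)$ and $r_\theta=\exp(\theta\bW)$. We identify $g\in G$ with the image under $g$ of the upward unit vector at $i$, so that $S\XX=\Gamma\backslash G$. Right multiplication by $a_t$ is the geodesic flow, and right multiplication by $r_\theta$ turns a vector counterclockwise through $\theta$. We use the Haar measure
\[
dg=\frac{3}{2\pi^2}\,\frac{dx\,dy\,d\theta}{y^2},\qquad g=\begin{pmatrix}1&x\\0&1\end{pmatrix}a_{\log y}\,r_\theta,\quad 0\le\theta<2\pi,
\]
which is bi-invariant and gives $S\XX$ volume $1$.

For a binary quadratic form $q$ of discriminant $d$, the set
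\[
O_q=\{g\in G~:~(q\circ g)(x,y)=\sqrt d\,xy\}
\]
is a single orbit of the geodesic flow. It lies over the geodesic joining the roots of $q(z,1)$, and $O_{-q}=O_qr_\pi$ is the same geodesic with the other orientation. Let $\ell_q$ be arc length on $O_q$, and let $\widetilde\sigma_d=\sum_q\ell_q$, summed over the primitive integral forms of discriminant $d$. This $\Gamma$-invariant measure on $G$ is the lift of the arc length measure $\sigma_d$ on $\mathscr{C}_d$. Dividing by $2l(C_d)$ gives the probability measure $\mu_d$ and its lift $\widetilde\mu_d$. All these measures are right-invariant under $a_t$ and $r_\pi$.

\subsection{Preliminary estimates}\label{prelim}
For $0<\delta\le1$, let $U=\{\exp Z:|Z|<\delta\}$. This is a connected open set with $U=U^{-1}$. Fix a smooth function $\psi_0\ge0$ with compact support in $(-1,1)$ that equals $1$ near $0$. Define $\psi\in C_0^\infty(U)$ by $\psi(\exp Z)=c_\delta\psi_0(|Z|/\delta)$, where $c_\delta\asymp\delta^{-3}$ is chosen so that $\int\psi\,dg=1$. Conjugation by $r_\theta$ preserves $|Z|$, and hence preserves $\psi$. Set
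\[
\cS f(g)=\int_Gf(gh)\psi(h)\,dh,\qquad u_d(g)=u_{d,\delta}(g)=\int_G\psi(g_1^{-1}g)\,d\widetilde\mu_d(g_1).
\]
Then $u_d\in C_0^\infty(S\XX)$, and $u_d\,dg$ is the $\psi$-average of the right translates of $\mu_d$. In other words,
\begin{equation}\label{average}
\int_Eu_d\,dg=\int_U\widetilde\mu_d(Eh^{-1})\psi(h)\,dh\qquad\text{and}\qquad\int_{S\XX}u_df\,dg=\mu_d(\cS f)
\end{equation}
for Borel sets $E\subset G$ and continuous functions $f$ on $S\XX$. In particular $\int_{S\XX}u_d\,dg=1$.

Let $\Psi(s,\theta,t)=a_sr_\theta a_t$. For $0<L\le1$ and $0\le\theta_1<\theta_2\le\pi$, we define the \emph{intersection box}
\[
B=\Psi(R),\qquad R=[0,L]\times(\theta_1,\theta_2)\times[0,1],
\]
and its outer and inner approximations
\[
B^+=UBU,\qquad B^-=\{g\in G~:~UgU\subset B\}.
\]
Nothing below changes if endpoints of these intervals are added or removed, as long as $\theta\ne0,\pi$. So the theorems hold with any convention about endpoints.

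\begin{lemma}\label{volume}
The map $\Psi$ is injective on $\RR\times(0,\pi)\times\RR$, and, with an absolute implied constant,
\[
\vol(B^\pm)=\frac{3L}{2\pi^2}\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O(\delta).
\]
\end{lemma}
\begin{proof}
The oriented geodesic through the vector $\Psi(s,\theta,t)$ crosses the imaginary axis at $ie^s$ with angle $\theta$, and reaches that vector at time $t$ after the crossing. Two distinct geodesics of $\HH$ meet at most once, so the vector determines $(s,\theta,t)$.

At $t=0$, the partial derivatives of $\Psi$ in $s$, $\theta$ and $t$ are $\cos\theta\,\bH+\sin\theta\,\bV$, $\bW$ and $\bH$. Their determinant in our frame is $\pm\sin\theta$. At the identity $(\bH,\bV,\bW)=(\partial_y,\partial_x-\partial_\theta,\partial_\theta)$, so the frame has volume $\frac3{2\pi^2}$. Hence $dg=\frac{3}{2\pi^2}\sin\theta\,ds\,d\theta\,dt$ at $t=0$, and by right invariance for all $t$. It follows that $\vol(B)$ is the stated main term. It also follows that $\Psi$ is open on the interior of $R$, so that $\partial B\subset\Psi(\partial R)$.

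We have $B^-\subset B\subset B^+$. If $g\in B^+\setminus B^-$, the connected set $UgU$ meets both $B$ and its complement, so it meets $\partial B$. Thus $B^+\setminus B^-\subset U\Psi(\partial R)U$. The surface $\partial R$ is covered by $O(\delta^{-2})$ balls of radius $\delta$. All the sets involved stay in fixed compact sets, on which $\Psi$ and the group law are Lipschitz. So $U\Psi(\partial R)U$ is covered by $O(\delta^{-2})$ balls of radius $O(\delta)$, and has volume $O(\delta)$.
\end{proof}

\begin{lemma}\label{sandwich}
Let $F_d^\pm(g)=\int_{B^\pm}u_d(gw)\,dw$. For all $g\in G$ and $h\in U$, we have
\[
F_d^-(gh)\le\widetilde\mu_d(gB)\le F_d^+(gh).
\]
\end{lemma}
\begin{proof}
By \eqref{average}, $F_d^\pm(gh)$ is an average of $\widetilde\mu_d(ghB^\pm h_1^{-1})$ over $h_1\in U$, and $hB^-h_1^{-1}\subset B\subset hB^+h_1^{-1}$.
\end{proof}

\subsection{Intersection numbers}
Both counts are given exactly by masses of boxes.

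\begin{lemma}\label{count}
If $L=l(\beta)$ and $g\in G$ is a lift of the initial vector of $\beta$, then
\begin{equation}\label{count1}
\frac{I_{\theta_1,\theta_2}(\beta,C_d)}{2\,l(C_d)}=\widetilde\mu_d(gB).
\end{equation}
If $L=1$, then
\begin{equation}\label{count2}
\frac{I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})}{2\,l(C_{d_1})\,l(C_{d_2})}=\int_{S\XX}\widetilde\mu_{d_2}(gB)\,d\mu_{d_1}(g).
\end{equation}
\end{lemma}
\begin{proof}
The orbit $O_q$ meets $gB$ if and only if it contains $ga_sr_\theta$ for some $s\in[0,L]$ and $\theta\in(\theta_1,\theta_2)$. This says that its oriented geodesic crosses the lift of $\beta$ at such an angle $\theta$. In that case $(s,\theta)$ is unique by Lemma \ref{volume}, and $\ell_q(gB)=1$. A transversal geodesic has exactly one orientation whose angle lies in $(0,\pi)$. Therefore $\widetilde\sigma_d(gB)=I_{\theta_1,\theta_2}(\beta,C_d)$, which is \eqref{count1}.

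Now let $s\mapsto\Gamma ga_s$ be one of the orbits in $\mathscr{C}_{d_1}$. The times at which it crosses $C_{d_2}$ at an angle in $(\theta_1,\theta_2)$ form a periodic multiset, and $\widetilde\sigma_{d_2}(ga_sB)$ counts those in $[s,s+1]$. The integral of this count over a period is the number of crossings per period. Summing over the orbits gives $\int\widetilde\sigma_{d_2}(gB)\,d\sigma_{d_1}(g)=2I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})$, which is \eqref{count2}.
\end{proof}

\section{Spectral Theory}
\subsection{Parseval's identity}
We recall the spectral decomposition of $L^2(S\XX)$; see \cite{Kubota,Lang}. A function has \emph{type} $n\in\ZZ$ if $\phi(gr_\theta)=e^{in\theta}\phi(g)$. Apart from the constants, the spectrum consists of three families of unitary representations $\rho$ of $G$. For each, we record the eigenvalue $\lambda$ of the Casimir operator $\Omega=-\bH^2-\bV^2+\bW^2$ and a size parameter $\tau=\tau_\rho$.
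\begin{itemize}
\item[(H)] For a holomorphic Hecke cusp form $f$ of weight $2k$, let $\rho$ be generated by $y^kf(x+iy)e^{ik\theta}$ and its complex conjugate. The types are $|n|\ge k$, and $\lambda=k(1-k)$, $\tau=k$.
\item[(M)] For a Hecke--Maass cusp form with spectral parameter $t\in\RR$, let $\rho$ be the representation it generates. All types occur, and $\lambda=\frac14+t^2$, $\tau=1+|t|$.
\item[(E)] For $t\in\RR$, let $\rho$ be the principal series with orthonormal basis $y^{\frac12+it}e^{in\theta}$, $n\in\ZZ$. Again $\lambda=\frac14+t^2$, $\tau=1+|t|$.
\end{itemize}
Each $\rho$ has an orthonormal basis $(e_n)$ with one vector for each type that occurs, and we put $e_n=0$ for the other $n$. In case (H) we choose $e_{-n}=\overline{e_n}$. In cases (H) and (M), let $\phi_{\rho,n}=e_n$. In case (E), let $\phi_{\rho,n}$ be the value at $s=\frac12+it$ of the Eisenstein series $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(y^se^{in\theta})(\gamma g)$. The passage from $e_n$ to $\phi_{\rho,n}$ commutes with the Lie algebra and with $\cS$, termwise for $\mathrm{Re}(s)>1$ and then by analytic continuation. We write $\phi_\rho$ for $\phi_{\rho,k}$ in case (H), and for $\phi_{\rho,0}$ otherwise.

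Let $d\rho$ be counting measure on (H) and (M), and $dt/12$ on (E). For $u\in C_0^\infty(S\XX)$ of mean $1$, Parseval's identity reads
\begin{equation}\label{parseval}
\|u-1\|_{L^2}^2=\int\sum_n|\langle u,\phi_{\rho,n}\rangle|^2\,d\rho.
\end{equation}
There are $O(k)$ eigenforms of weight $2k$, and by Weyl's law there are $O(X^2)$ Maass forms with $\tau\le X$. Hence
\begin{equation}\label{weyl}
\int\#\{n~:~\tau_\rho+|n|\le X\}\,d\rho\ll X^3\qquad(X\ge1).
\end{equation}
Finally, the operators $\bE^\pm=\bH\pm i\bV$ shift the type by $\pm1$. They satisfy $(\bE^\pm)^*=-\bE^\mp$ and $-\bE^\mp\bE^\pm=\Omega-\bW^2\mp i\bW$. Computing $\|\bE^\pm e_n\|^2$ from these relations gives
\begin{equation}\label{raise}
\bE^\pm\phi_{\rho,n}=c_n^\pm\,\phi_{\rho,n\pm1},\qquad|c_n^\pm|^2=\lambda+n^2\pm n,
\end{equation}
for every type $n$ of $\rho$.

\subsection{The smoothing operator}
\begin{lemma}\label{multiplier}
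We have $\cS\phi_{\rho,n}=\kappa_{\rho,n}\phi_{\rho,n}$, where the scalar satisfies $\kappa_{\rho,n}\ll_N\left(\delta(\tau_\rho+|n|)\right)^{-2N}$ for every integer $N\ge0$.
\end{lemma}
\begin{proof}
On $\rho$, the operator $\cS$ is $\rho(\psi)=\int\psi(h)\rho(h)\,dh$. It commutes with $\rho(r_\theta)$ because $\psi$ is invariant under conjugation by $r_\theta$. Each type occurs at most once, so $\rho(\psi)e_n=\kappa_{\rho,n}e_n$.

The operator $\cD=-\bH^2-\bV^2-\bW^2=\Omega-2\bW^2$ acts on $e_n$ by $\lambda+2n^2\asymp(\tau_\rho+|n|)^2$. Integration by parts gives $\rho(\psi)\cD^Ne_n=\rho(\cD^N\psi)e_n$. Since $\rho$ is unitary, we conclude that
\[
(\lambda+2n^2)^N|\kappa_{\rho,n}|\le\|\cD^N\psi\|_{L^1}\ll_N\delta^{-2N}.\qedhere
\]
\end{proof}

\section{Equidistribution in Mean Square}
The arithmetic of the proof is contained in the following bound.

\begin{proposition}\label{periods}
For all $d$, $\rho$ and $n$, we have $|\mu_d(\phi_{\rho,n})|^2\ll_\epsilon d^{-\frac18+\epsilon}\,\tau_\rho^{3+\epsilon}$.
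\end{proposition}

We reduce it first to the vector $\phi_\rho$ and then to fundamental discriminants, where the periods are given by $L$-values.

\subsection{Invariance under the geodesic flow}
\begin{lemma}\label{ladder}
We have $|\mu_d(\phi_{\rho,n})|\le|\mu_d(\phi_\rho)|$ for every $n$.
\end{lemma}
\begin{proof}
Write $P_n=|\mu_d(\phi_{\rho,n})|$. Invariance under the flow gives $\mu_d(\bH\phi_{\rho,n})=0$, and $2\bH=\bE^++\bE^-$. So by \eqref{raise}, for every type $n$ of $\rho$,
\[
(\lambda+n^2+n)P_{n+1}^2=(\lambda+n^2-n)P_{n-1}^2,
\]
where both coefficients are non-negative. Hence $P_{n+1}\le P_{n-1}$ for types $n\ge1$, and $P_{n-1}\le P_{n+1}$ for types $n\le-1$. In case (H), the lemma follows by induction from $P_{\pm(k-1)}=0$ and $P_{-k}=P_k$. In the other cases it follows from $P_{\pm1}=0$, which holds because $r_\pi$ preserves $\mu_d$ and changes the sign of $\phi_{\rho,\pm1}$.
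\end{proof}

\subsection{Non-fundamental discriminants}
Write $d=Dm^2$ with $D$ fundamental, and let $\chi_D=\left(\frac D\cdot\right)$. For a prime $p$, let $T_pf(g)=\sum_Mf(p^{-1/2}Mg)$, where $M$ runs over the integral matrices of determinant $p$ modulo $SL_2(\ZZ)$ on the left. We write an eigenvalue of $T_p$ as $\alpha_p+\alpha_p'$ with $\alpha_p\alpha_p'=p$. For the constant function these two numbers are $p$ and $1$. For $\phi_\rho$ we have
\begin{equation}\label{satake}
|\alpha_p|,\,|\alpha_p'|\le p^{3/4}.
\end{equation}
Indeed, their modulus is $p^{1/2}$ in case (E) and, by Deligne \cite{Del}, in case (H). It is at most $p^{1/2+7/64}$ in case (M), by Kim and Sarnak \cite{Kim}.

\begin{lemma}\label{hecke}
We have $|\mu_{Dm^2}(\phi_\rho)|\ll_\epsilon m^{-\frac14+\epsilon}|\mu_D(\phi_\rho)|$.
\end{lemma}
\begin{proof}
Let $\nu_d=\sum_{e\mid m}\sigma_{De^2}$. Since $\ell_q$ is unchanged when $q$ is multiplied by a positive scalar, the lift of $\nu_d$ is $\sum_q\ell_q$, summed over \emph{all} integral forms of discriminant $d$. We claim that
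\begin{equation}\label{relation}
\nu_d(T_pf)=\nu_{dp^2}(f)+\left(\frac dp\right)\nu_d(f)+p\,\nu_{d/p^2}(f),
\end{equation}
where the last term is omitted if $p\nmid m$.

As $T_p$ is symmetric, the measure on the left lifts to $\sum_q\sum_M\ell_{q\circ M}$. An integral form $q'$ of discriminant $dp^2$ occurs here once for each lattice $M^{-1}\ZZ^2$ on which it is integral. These lattices are $\ZZ^2+\ZZ v/p$ with $v\in\mathbb{P}^1(\mathbb{F}_p)$. If $q'=ax^2+bxy+cy^2$ in a basis with $v=(1,0)$, then integrality means that $p^2\mid a$ and $p\mid b$.
\begin{itemize}
\item Suppose that $p\nmid q'$. Modulo $p$, the form $q'$ is a nonzero multiple of the square of a linear form, so it has a single zero $v$. For this $v$ we have $p\mid a$, $p\mid b$ and $p\nmid c$, and $4ac=p^2\left((b/p)^2-d\right)$ forces $p^2\mid a$. (For $p=2$, note that $ac=(b/2)^2-d$ is even and both terms are $0$ or $1$ modulo $4$.) So $q'$ occurs once.
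\item Suppose that $q'=pq''$. The condition becomes $p\mid q''(v)$. It has $1+\left(\frac dp\right)$ solutions if $p\nmid q''$. If $p\mid q''$, it has $1+p$ solutions and $\left(\frac dp\right)=0$.
\end{itemize}
The multiplicity of $q'$ is therefore $1+\left(\frac dp\right)\mathbf 1_{p\mid q'}+p\,\mathbf 1_{p^2\mid q'}$, which proves \eqref{relation}.

For a Hecke eigenfunction $f$ and $p\nmid m$, applying \eqref{relation} to $d,dp^2,dp^4,\dots$ gives
\[
\sum_{j\ge0}\nu_{dp^{2j}}(f)X^j=\nu_d(f)\,\frac{1-\chi_D(p)X}{(1-\alpha_pX)(1-\alpha_p'X)}.
\]
Combining the primes and using M\"obius inversion, we obtain the identity of formal Dirichlet series
\[
\sum_{m\ge1}\frac{\sigma_{Dm^2}(f)}{m^s}=\sigma_D(f)\prod_p\frac{(1-p^{-s})(1-\chi_D(p)p^{-s})}{(1-\alpha_pp^{-s})(1-\alpha_p'p^{-s})}.
\]
For $f=\phi_\rho$, the $m$-th coefficient of the product is $O_\epsilon(m^{3/4+\epsilon})$ by \eqref{satake} and the divisor bound. For $f=1$, it is $m\prod_{p\mid m}(1-\chi_D(p)/p)\gg_\epsilon m^{1-\epsilon}$. The lemma follows, since $\mu_d(f)=\sigma_d(f)/\sigma_d(1)$.
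\end{proof}

\subsection{Period integrals}
We now prove Proposition \ref{periods}. By Dirichlet's class number formula and Siegel's theorem, $\sigma_D(1)=2\sqrt D\,L(1,\chi_D)\gg_\epsilon D^{1/2-\epsilon}$. In view of Lemmas \ref{ladder} and \ref{hecke}, it is thus enough to show that
\begin{equation}\label{goal}
|\sigma_D(\phi_\rho)|^2\ll_\epsilon D^{\frac78+\epsilon}\,\tau^{3+\epsilon}
\end{equation}
for fundamental $D$. The $L$-functions below have no gamma factors and have central point $\frac12$.

\subsubsection{Cusp forms}
The explicit Waldspurger formula for closed geodesics states that
\begin{equation}\label{wald}
|\sigma_D(\phi_\rho)|^2=\gamma_\rho\sqrt D\;\frac{L(\frac12,\rho)\,L(\frac12,\rho\otimes\chi_D)}{L(1,\sym^2\rho)},\qquad
\gamma_\rho=\begin{cases}
c_1\,\Gamma(k)/\Gamma(k+\frac12)&\text{in case (H)},\\[3pt]
c_2\,|\Gamma(\frac14+\frac{it}2)|^4/|\Gamma(\frac12+it)|^2&\text{in case (M)},
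\end{cases}
\end{equation}
with absolute constants $c_1,c_2>0$. See \cite{Koh} for (H), \cite{KS,BM,DIT} for (M), and \cite{Popa} for both; we have written the Petersson norm in terms of $L(1,\sym^2\rho)$ by the Rankin--Selberg formula. When $k$ is odd or the Maass form is odd, both sides vanish. By Stirling's formula, $\gamma_\rho\ll\tau^{-1/2}$ in case (H) and $\gamma_\rho\ll\tau^{-1}$ in case (M).

We have the convexity bound $L(\frac12,\rho)\ll_\epsilon\tau^{1/2+\epsilon}$ \cite[Chapter 5]{IK} and the lower bound $L(1,\sym^2\rho)\gg_\epsilon\tau^{-\epsilon}$ \cite{HL}. For level $1$ and at the central point, the bound of Blomer and Harcos \cite[Theorem 2]{BH} reads
\begin{equation}\label{burgess}
L(\tfrac12,\rho\otimes\chi_D)\ll_\epsilon(\tau D)^\epsilon\cdot\begin{cases}
\tau^{1/2}D^{3/8}+\tau D^{1/4}&\text{in case (H)},\\
\tau^{3}D^{3/8}+\tau^{7/2}D^{1/4}&\text{in case (M)}.
\end{cases}
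\end{equation}
So \eqref{wald} is $\ll_\epsilon D^{7/8+\epsilon}\tau^{1+\epsilon}$ in case (H), and $\ll_\epsilon D^{7/8+\epsilon}\tau^{3+\epsilon}$ in case (M).

\subsubsection{Eisenstein series}
With $s=\frac12+it$, Hecke's formula (see \cite{Zag}) is
\[
\sigma_D(\phi_\rho)=D^{s/2}\,\frac{\Gamma(s/2)^2}{\Gamma(s)}\,\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)}.
\]
The gamma quotient is $O(\tau^{-1/2})$. We use the classical bounds $\zeta(s)\ll_\epsilon\tau^{1/4+\epsilon}$ and $1/\zeta(2s)\ll_\epsilon\tau^\epsilon$, together with Burgess's bound $L(s,\chi_D)\ll_\epsilon\tau D^{3/16+\epsilon}$ \cite[Chapter 12]{IK}. They give $|\sigma_D(\phi_\rho)|^2\ll_\epsilon D^{7/8+\epsilon}\tau^{3/2+\epsilon}$. This establishes \eqref{goal} in all cases, and with it Proposition \ref{periods}.\qed

\subsection{Proof of Theorem \ref{variance}}
By \eqref{average} and Lemma \ref{multiplier}, we have $|\langle u_d,\phi_{\rho,n}\rangle|=|\kappa_{\rho,n}\,\mu_d(\phi_{\rho,n})|$. Insert this into \eqref{parseval}, and split into the ranges $X\le\tau_\rho+|n|<2X$ with $X=1,2,4,\dots$. Proposition \ref{periods}, the count \eqref{weyl}, and Lemma \ref{multiplier} with $N=0$ and $N=2$ give
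\[
\|u_d-1\|_{L^2}^2=\int\sum_n|\kappa_{\rho,n}|^2\,|\mu_d(\phi_{\rho,n})|^2\,d\rho
\ll_\epsilon d^{-\frac18+\epsilon}\sum_XX^{6+\epsilon}\min\left\{1,(\delta X)^{-8}\right\}
\ll_\epsilon d^{-\frac18+\epsilon}\delta^{-6-\epsilon}.
\]
Taking square roots proves the theorem.\qed

\section{Counting Intersections}\label{last}
\subsection{Proof of Theorem \ref{one}}
Take $L=l(\beta)$, and lift the initial vector of $\beta$ to an element $g\in G$ lying over the standard fundamental domain. Then $gB^+$ is contained in a compact set that depends only on $T$, so it is covered by $O_T(1)$ fundamental domains for $\Gamma$. Hence
\[
\left|F_d^\pm(g)-\vol(B^\pm)\right|\le\int_{gB^+}|u_d(w)-1|\,dw\ll_T\|u_d-1\|_{L^1(S\XX)}\le\|u_d-1\|_{L^2(S\XX)}.
\]
By \eqref{count1} and Lemma \ref{sandwich} with $h=1$, the quotient $I_{\theta_1,\theta_2}(\beta,C_d)/(2l(C_d))$ lies between $F_d^-(g)$ and $F_d^+(g)$. Lemma \ref{volume} and Theorem \ref{variance} now give
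\[
\frac{I_{\theta_1,\theta_2}(\beta,C_d)}{l(C_d)}=\frac3{\pi^2}\,l(\beta)\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_{T,\epsilon}\left(\delta+d^{-\frac1{16}+\epsilon}\delta^{-3-\epsilon}\right),
\]
and we choose $\delta=d^{-1/64}$.\qed

\subsection{Proof of Theorem \ref{two}}
Take $L=1$, and integrate the inequality of Lemma \ref{sandwich} for $d=d_2$ against $\psi(h)\,dh\,d\mu_{d_1}(g)$. By \eqref{count2} and \eqref{average}, the quotient $I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})/(2l(C_{d_1})l(C_{d_2}))$ lies between the two numbers
\[
\mu_{d_1}\left(\cS F_{d_2}^\pm\right)=\int_{B^\pm}\int_{S\XX}u_{d_1}(g)\,u_{d_2}(gw)\,dg\,dw.
\]
Both densities have mean $1$, and $g\mapsto gw$ preserves $dg$. So for every $w$, the Cauchy--Schwarz inequality gives
\[
\left|\int_{S\XX}u_{d_1}(g)u_{d_2}(gw)\,dg-1\right|
=\left|\int_{S\XX}\left(u_{d_1}(g)-1\right)\left(u_{d_2}(gw)-1\right)dg\right|
\le\|u_{d_1}-1\|_{L^2}\,\|u_{d_2}-1\|_{L^2}.
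\]
We integrate over $w\in B^\pm$, and apply Lemma \ref{volume} and Theorem \ref{variance}, to obtain
\[
\frac{I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})}{l(C_{d_1})\,l(C_{d_2})}=\frac3{\pi^2}\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_\epsilon\left(\delta+(d_1d_2)^{-\frac1{16}+\epsilon}\delta^{-6-\epsilon}\right).
\]
The choice $\delta=(d_1d_2)^{-1/112}$ finishes the proof.\qed

\begin{remark}
There is room to spare in \eqref{burgess}. If its right-hand side is weakened to $\tau^{6+\epsilon}D^{3/8+\epsilon}$, the same argument with $N=3$ gives Theorem \ref{variance} with $\delta^{-9/2}$ in place of $\delta^{-3}$. Theorems \ref{one} and \ref{two} then hold with the exponents $\frac1{88}$ and $\frac1{160}$, which still imply both theorems of \cite{JS}.
\end{remark}

\end{document}
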